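\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{eg}{Example}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1:}}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1)}}

\title{\bf Embedding Pure-Jump L\'evy Processes\\
in the Natural Filtration of Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
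\maketitle

\begin{abstract}
We study the question of Vidmar and Warren of which L\'evy processes without Brownian
component are regenerative time changes of a Brownian motion $B$ that use no randomness
beyond $B$. We give a sufficient condition whose main requirement is a lower bound on the
L\'evy density in terms of the square of its tail. It holds, with any drift, for every process
of Blumenthal--Getoor index below $1/2$, for every process of bounded variation with a unimodal
L\'evy density, and for every process with regularly varying L\'evy densities and comparable
tails of index below $2$.

The time change is the inverse local time of a martingale whose volatility is a function of
the height of its current excursion. This volatility is discontinuous and path dependent, and
it can degenerate. We prove pathwise uniqueness by following two solutions through their
alternating visits to zero.
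\end{abstract}

\section{Introduction}

Let $B$ be a Brownian motion and write $\Delta_t\omega:=\omega(t+\cdot)-\omega(t)$. For a large
class of real L\'evy processes $X$ without Brownian component, we construct in Theorem
\ref{thm:main} an increasing right-continuous family $\tau=\tau(B)$ of finite stopping times of
the natural filtration of $B$ such that
\begin{equation}\label{eq:goal}
 (B_{\tau_s})_{s\ge0}\ \text{has the law of }X,\qquad
 \Delta_s\tau=\tau(\Delta_{\tau_s}B)\quad\text{a.s. for each }s\ge0 .
\end{equation}
The second property says that the stopping rule starts afresh at each $\tau_s$.

Monroe \cite{Monroe72,Monroe78} embedded every semimartingale in Brownian motion, but in an
enlarged filtration. Vidmar and Warren \cite{VW} formulated problem \eqref{eq:goal}. They proved
that it has no solution if $X$ has a Brownian component, unless $X$ is a multiple of Brownian
motion, and they asked which of the remaining L\'evy processes can be embedded. Apart from
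multiples of Brownian motion, the positive examples in \cite[Examples 2.5, 2.15 and 2.16]{VW}
are deterministic drifts, a killed inverse Gaussian subordinator, and one-sided strictly stable
processes. We answer the question for each of the following classes, with an arbitrary drift
and arbitrary large jumps:
\begin{itemize}
\item all processes whose L\'evy tail is square integrable at $0$, in particular all those of
Blumenthal--Getoor index below $1/2$, however singular the L\'evy measure;
\item all processes of bounded variation whose L\'evy density is monotone on each side of $0$,
in particular all self-decomposable processes of bounded variation;
\item all processes whose L\'evy density is regularly varying on each side of $0$, with index
$-1-\alpha>-3$, and whose two tails are comparable near $0$.
\end{itemize}
We do not characterize all embeddable processes. Remark \ref{rem:limits} says what is left out.

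Our time change is the inverse local time at zero of the solution of
\begin{equation}\label{eq:intro}
 dS_t=\frac{dB_t}{\kappa(U_t)},\qquad S_0=0,
\end{equation}
where $U_t$ is the extreme value that $S$ has reached since its last zero. The coefficient
$\kappa$ is an explicit function of the L\'evy measure. During a positive excursion of $S$,
equation \eqref{eq:intro} runs an Az\'ema--Yor rule: the excursion ends when $B$ falls to a
boundary that rises with the running maximum of $B$. Proposition \ref{prop:weak} gives a weak
solution that embeds the small jumps of $X$. The work lies in showing that it is a function of
$B$.

To this end we take two solutions driven by the same $B$. If the boundary is a $1$-Lipschitz
function of the running maximum, an excursion of one solution cannot end inside a younger
excursion of the other that has the same sign (Lemma \ref{lem:compare}). The Lipschitz property
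amounts to a lower bound on the L\'evy density. In the case of bounded variation we allow it to
fail by an integrable amount, which is how purely singular L\'evy measures enter.

Order alone does not give uniqueness, because the two solutions might separate at a common
zero. They could do so in two ways. One solution might start an excursion while the other keeps
returning to zero, or the two might move apart through infinitely many overlapping excursions.
We exclude both with one observation: when one solution is near zero and the other is at a
record height $u$, the first is likely to collect local time of order $u$ (Lemma
\ref{lem:exposed}). Only a finite amount of local time is available. This rules out the first
way (Proposition \ref{prop:branch}). It also makes the distances between the solutions at their
alternating zeros summable, so that a telescoping identity rules out the second (Proposition
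\ref{prop:identity}). Gronwall's lemma absorbs the failure of the Lipschitz property, and the
large jumps are added at the end by restarting.

\medskip
\noindent{\bf Relevant Literature.}
Embeddings of processes in Brownian motion are surveyed by Ob\l\'oj \cite{Obloj}. The plan of
using the inverse local time of a strong solution is due to Vidmar and Warren, who carry it out
for Markovian equations \cite[Corollary 2.14]{VW}. Within a single excursion, \eqref{eq:intro}
is solved by the martingales of Az\'ema and Yor \cite{AY}, and it is the Bachelier equation of
Carraro, El Karoui and Ob\l\'oj \cite{CEO}.

When $X$ is a pure drift, \eqref{eq:intro} describes skew Brownian motion in its natural scale.
Pathwise uniqueness is then known from Nakao \cite{Nakao}, Harrison and Shepp \cite{HS} and Le
Gall \cite{LeGall}. The closest result in the degenerate case is that of Bass, Burdzy and Chen
\cite{BBC} for solutions of $dS=|S|^a\,dB$ that spend no time at zero. Two ideas that we use
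come from the study of skew Brownian flows. Barlow, Burdzy, Kaspi and Mandelbaum \cite{BBKM}
observe two solutions at their alternating zeros, and Burdzy and Kaspi \cite{BK} study
bifurcation at exceptional zeros. The passage from pathwise uniqueness to measurability is the
argument of Yamada and Watanabe \cite{YW}.

\medskip
Section \ref{sec:prelim} fixes the notation and recalls the facts that we cite. Section
\ref{sec:main} states the assumptions and the main theorem. Section \ref{sec:equation} sets up
equation \eqref{eq:intro}, and Section \ref{sec:two} compares two of its solutions. The proofs
are in Section \ref{sec:proofs}, and the appendix holds two technical lemmata.

\section{Notation and Preliminaries}\label{sec:prelim}

Filtrations satisfy the usual conditions, and $1/0:=\infty$. Throughout, $X$ is a real L\'evy
process with L\'evy measure $\nu$. For $y>0$ we set
\[
 N_+(y):=\nu((y,\infty)),\qquad N_-(y):=\nu((-\infty,-y)),\qquad f_\pm(y):=-N_\pm'(y).
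\]
The derivatives exist almost everywhere. They are the densities of the absolutely continuous
part of $\nu$ on the two half-lines; $\nu$ itself may have a singular part. A condition that
contains $\pm$ is imposed for both signs.

\subsection{Regenerative Time Changes}

Let $B$ be a Brownian motion in a filtration $(\F_t)$. Following \cite[Definition 2.1]{VW}, an
increasing right-continuous family $\tau\not\equiv0$ of finite stopping times is
\emph{regenerative} if, for each $s$, the pair $(\Delta_s\tau,\Delta_{\tau_s}B)$ is independent
of $\F_{\tau_s}$ and has the law of $(\tau,B)$. We call $X$ \emph{naturally embeddable} if it
has the law of $B_\tau$ for a regenerative $\tau$ in the augmented natural filtration of $B$. By
the strong Markov property, this is the same as \eqref{eq:goal}.

\subsection{Excursions of Martingales}

Let $S$ be a continuous local martingale with $S_0=0$ whose bracket increases strictly to
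infinity. Thus $S$ is a continuous time change of a Brownian motion. Let $L$ be \emph{one half}
of its semimartingale local time at $0$, so that $S^+-L$ and $S^--L$ are local martingales. Put
\[
 g_t:=\sup\{s\le t:S_s=0\},\qquad U_t:=\sgn(S_t)\max_{g_t\le s\le t}|S_s| .
\]
An \emph{excursion} is a component $e=(g,d)$ of $\{S\ne0\}$, and its \emph{extreme} is
$u(e):=U_{d-}$. We use two classical facts.

\smallskip
\noindent{\bf (E1)} (\cite[Chapter XII]{RY}.) The points $(L_g,u(e))$ form a Poisson process on
$[0,\infty)\times(\R\setminus\{0\})$ with intensity $ds\,du/u^2$. For a jointly measurable
$H(t,u)\ge0$ that is predictable in $(t,\omega)$,
\[
 \E\sum_{e=(g,d)}H(g,u(e))=\E\int_0^\infty\!\!\int_\R H(t,u)\,\frac{du}{u^2}\,dL_t .
\]

\noindent{\bf (E2)} (\cite{AY}, \cite[Section VI.4]{RY}.) Let $\varphi$ be Borel and locally
bounded on $\R\setminus\{0\}$, with primitive $\Theta$ on each half-line. Almost surely,
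\[
 \int_0^t\varphi(U_s)\,dS_s-\big[\Theta(U_t)-\varphi(U_t)(U_t-S_t)\big]
\]
is constant on each excursion, whenever the stochastic integral is defined.

\section{Main Results}\label{sec:main}

We work under either of two assumptions. The first is for jumps of bounded variation and the
second for jumps of unbounded variation.

\medskip
\noindent{\bf Assumptions on the L\'evy measure.}

\smallskip
\noindent{\bf (A)} We have $\int_0^1N_\pm(y)\,dy<\infty$ and, for some $\lambda>0$,
\begin{equation}\label{eq:A}
 I:=\sum_\pm\int_0^1\big(N_\pm(y)^2-\lambda f_\pm(y)\big)^+dy<\infty .
\end{equation}

\noindent{\bf (B)} We have $\int_0^1N_\pm(y)\,dy=\infty$, and there are $r_0\in(0,1]$, $C_0\ge1$
and $\beta\in(0,2)$ such that
\begin{align}
 N_\pm(y)^2&\le f_\pm(y)\Big(C_0+\int_y^1N_\pm(x)\,dx\Big)
   &&\text{for a.e. }y\in(0,r_0),\label{eq:B1}\\
 C_0^{-1}N_-(y)&\le N_+(y)\le C_0N_-(y) &&\text{for }0<y\le r_0,\label{eq:B2}\\
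 N_\pm(y)&\le C_0(x/y)^\beta N_\pm(x) &&\text{for }0<y\le x\le r_0.\label{eq:B3}
\end{align}

\begin{thm}\label{thm:main}
Let $X$ be a L\'evy process without Brownian component whose L\'evy measure satisfies {\rm(A)}
or {\rm(B)}. Then $X$ is naturally embeddable.
\end{thm}

Theorem 3.2 of \cite{VW} states that a regenerative time change in the natural filtration which
embeds a L\'evy process with a nonzero Brownian component is of the form $\tau_s=cs$. Combining
the two results gives a complete answer within our classes.

\begin{cor}
A L\'evy process whose L\'evy measure satisfies {\rm(A)} or {\rm(B)} is naturally embeddable if
and only if it has no Brownian component or is a multiple of Brownian motion.
\end{cor}

\begin{prop}\label{prop:classes}
Each of the following conditions implies {\rm(A)} or {\rm(B)}.

\noindent{\rm(1)} $\int_0^1N_\pm(y)^2dy<\infty$. This holds if
$\int_{|y|\le1}|y|^p\,\nu(dy)<\infty$ for some $p<1/2$.

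\noindent{\rm(2)} $\int_{|y|\le1}|y|\,\nu(dy)<\infty$, and near $0$ the measure $\nu$ is
absolutely continuous with $f_\pm$ nonincreasing.

\noindent{\rm(3)} Near $0$ the measure $\nu$ is absolutely continuous, $f_\pm$ is regularly
varying at $0$ with index $-1-\alpha_\pm$, where $\alpha_\pm\in[0,2)$, and either
$\int_{|y|\le1}|y|\,\nu(dy)<\infty$ or \eqref{eq:B2} holds.

\noindent{\rm(4)} $\nu(dy)=\nu_0(dy)+c|y|^{-1-\alpha}dy$, where $c>0$, $\alpha\in(0,2)$ and
$\nu_0$ is any L\'evy measure with $\int_{|y|\le1}|y|^\alpha\nu_0(dy)<\infty$.
\end{prop}

\begin{eg}
Part (1) covers compound Poisson, gamma and variance gamma processes. Part (2) covers every
self-decomposable subordinator. Part (3) covers all non-Gaussian stable processes with jumps of
both signs, including asymmetric Cauchy processes, along with their tempered and truncated
versions. It also covers the normal inverse Gaussian and Meixner processes. By part (4), any
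L\'evy process without Brownian component and of index below $2$ becomes naturally embeddable
once we add an arbitrarily small multiple of an independent symmetric stable process of larger
index $\alpha<2$.
\end{eg}

\begin{rem}\label{rem:limits}
We do not claim that (A) or (B) is necessary. Theorem \ref{thm:main} leaves out purely singular
L\'evy measures whose tails are not square integrable. In the case of unbounded variation it
also leaves out processes whose two tails are not comparable, and processes of index $2$. We
make no claim that the stopping times are minimal in the sense of \cite{Monroe72}.
\end{rem}

\section{An Equation for the Small Jumps}\label{sec:equation}

From now on $X$ is as in Theorem \ref{thm:main}. For $r\in(0,1]$ put $c_r(y):=(-r)\vee y\wedge r$.
Let $X^r$ be obtained from $X$ by replacing each jump $y$ with $c_r(y)$, and put
$m_r:=\E X^r_1$. The tails of the L\'evy measure of $X^r$ are $N_\pm\one_{(0,r)}$. We fix
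$r$ and $\lambda_0$ as follows:
\begin{align*}
 \text{under (A):}\quad&\lambda_0:=1\vee\lambda\vee\int_0^1(N_++N_-)\,dy,\quad
   K:=3\lambda_0+|m_1|,\quad r:=\frac1{1+128KI};\\
 \text{under (B):}\quad&r:=r_0,\quad\lambda_0:=C_0+\int_r^1(N_++N_-)\,dy .
\end{align*}
In both cases set $\lambda_+:=\lambda_0+m_r^-$ and $\lambda_-:=\lambda_0+m_r^+$, so that
$\lambda_--\lambda_+=m_r$. Define $\kappa(0):=1$ and, for $u>0$,
\begin{equation}\label{eq:kappa}
 \kappa(\pm u):=\lambda_\pm+\int_0^rN_\pm(y)\one_{\{N_\pm(y)<1/u\}}\,dy,\qquad
 j_\infty(\pm u):=\pm\Leb\{y>0:N_\pm(y)\ge1/u\}.
\end{equation}
Then $\kappa\ge1$, and on each half-line $\kappa$ is a nonincreasing function of $|u|$. The map
$j_\infty$ is nondecreasing and sends $du/u^2$ to $\nu$ on $\R\setminus\{0\}$. Put
\[
 j:=c_r\circ j_\infty,\qquad h(u):=\int_0^u\kappa(v)\,dv,\qquad z(u):=u\kappa(u).
\]
Fubini's theorem gives
\begin{equation}\label{eq:h}
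 |h(\pm u)|=\lambda_\pm u+\int_0^r\big(1\wedge uN_\pm(y)\big)\,dy\quad(u>0),\qquad h=j+z .
\end{equation}
The boundary mentioned in the introduction is $j\circ h^{-1}$. It is $1$-Lipschitz exactly when
$z$ is nondecreasing. The measures $\mu_\pm$ below bound the failure of this property.

\begin{lemm}\label{lem:kappa}
There are measures $\mu_\pm$ on $(0,\infty)$ such that
\begin{equation}\label{eq:mu}
 |z(\pm u)|-|z(\pm v)|\le\mu_\pm((u,v]),\qquad 0<u<v,
\end{equation}
and the following hold.

\noindent{\rm(1)} Under {\rm(A)}, $\int v^{-2}(\mu_++\mu_-)(dv)\le I$, and
$\lambda_\pm\le\kappa(\pm u)\le K\wedge2\lambda_\pm$ for $u>0$.

\noindent{\rm(2)} Under {\rm(B)}, $\mu_\pm=0$, and for some constant $C$,
\begin{equation}\label{eq:K}
 \int_{-u}^u\kappa(v)^2dv\le Cu\,\big(\kappa(2u)\wedge\kappa(-2u)\big)^2,\qquad 0<u\le1 .
\end{equation}
\end{lemm}

In particular, $\kappa^2$ is locally integrable. A \emph{solution} is a continuous adapted
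process $S$, on a filtered space with a Brownian motion $B$, such that
\begin{equation}\label{eq:SDE}
 S_t=\int_0^t\frac{dB_s}{\kappa(U_s)},\qquad t\ge0 .
\end{equation}

\begin{lemm}\label{lem:formula}
Every solution is a square integrable martingale whose bracket increases strictly to infinity.
Almost surely, for every excursion $(g,d)$ and every $t\in(g,d)$,
\begin{equation}\label{eq:formula}
 B_t-B_g=h(U_t)-\kappa(U_t)(U_t-S_t)=j(U_t)+\kappa(U_t)S_t .
\end{equation}
Thus $B_t-B_g$ has the sign of $S_t$. On a positive excursion $\max_{[g,t]}B-B_g=h(U_t)$, and
this maximum is attained at $t$ if and only if $S_t=U_t$. The same holds for the minimum on a
negative excursion.
\end{lemm}

By continuity, \eqref{eq:formula} extends to $t=d$ with $U_{d-}$ in place of $U_t$.

\begin{prop}\label{prop:weak}
There is a solution $(S,B)$ for which $\tau_s:=\inf\{t:L_t>s\}$ has the following properties.

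\noindent{\rm(1)} For each $s$, the pair $(S_{\tau_s+\cdot},\Delta_{\tau_s}B)$ is independent of
$\F_{\tau_s}$ and has the law of $(S,B)$.

\noindent{\rm(2)} The process
\begin{equation}\label{eq:Xtilde}
 \widetilde X_s:=B_{\tau_s}+\sum_{e\subset[0,\tau_s]}(j_\infty-j)(u(e)),\qquad s\ge0,
\end{equation}
has the law of $X$.
\end{prop}

The next theorem removes the extra randomness from this solution.

\begin{thm}\label{thm:unique}
Two solutions of \eqref{eq:SDE} with the same filtration and the same Brownian motion are
indistinguishable.
\end{thm}

\section{Two Solutions with the Same Brownian Motion}\label{sec:two}

Let $S$ and $S'$ be as in Theorem \ref{thm:unique}, and put $D:=S-S'$. Objects attached to $S'$
carry a prime. Every statement below also holds with $S$ and $S'$ exchanged, and statements about
positive excursions have mirror images for negative ones.

\begin{lemm}\label{lem:compare}
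Let $(g,d)$ and $(g',d')$ be excursions of $S$ and $S'$.

\noindent{\rm(1)} If $g=g'$, then $d=d'$ and $S=S'$ on $[g,d]$.

\noindent{\rm(2)} Suppose that both excursions are positive, that $g<g'<t\le d\wedge d'$, and
that $S'_t>S_t$. Put $b:=B_{g'}-B_g$, $v:=\max_{[g,t]}S$ and $v':=\max_{[g',t]}S'$. Then
$v'<v\le v'+b$ and
\begin{equation}\label{eq:compare}
 0<\kappa(v')(S'_t-S_t)\le z(v')-z(v)\le r\wedge\mu_+((v',v]).
\end{equation}
In particular, this situation cannot occur under {\rm(B)}.
\end{lemm}

Given $\delta\in(0,1)$, we call a time $t$ \emph{exposed} if
\[
 0<|S_t|\le1,\qquad |S'_t|\le\delta|S_t|,\qquad\text{and, under (B) only, }S_t=U_t .
\]
For an exposed time $\rho$, let $\hat\rho$ be the first later time at which $|S|$ leaves the
interval $(|S_\rho|/2,\,2|S_\rho|)$.

\begin{lemm}\label{lem:exposed}
There is $\delta\in(0,1)$ with the following property. Let $(\rho_i)$ be a countable family of
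stopping times, each exposed when it is finite. If no time belongs to more than two of the
intervals $[\rho_i,\hat\rho_i)$, then
\[
 \E\sum_i|S_{\rho_i}|\,\one_{\{\rho_i<\infty,\ L'_{\rho_i}\le a\}}\le\frac{4(a+1)}\delta,
 \qquad a>0 .
\]
\end{lemm}

We fix such a $\delta$. The first consequence is that the solutions cannot branch at the start
of an excursion.

\begin{prop}\label{prop:branch}
Almost surely, if $(g,d)$ is an excursion of $S$ and $S'_g=0$, then $S'=S$ on $[g,d]$.
\end{prop}

Suppose that an excursion $(g,d)$ of one solution contains a zero of the other. By Proposition
\ref{prop:branch} the other solution does not vanish at $g$, so it has a first zero $\rho$ in
$(g,d)$. We call $[\rho,d)$ a \emph{period}, \emph{led} by the first solution. The periods led
by $S$ partition the set $\{t:g_t<g'_t\}$, and those led by $S'$ partition $\{t:g'_t<g_t\}$.
Outside the periods $D=0$, by Lemma \ref{lem:compare} (1). Define
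\[
 \eps_t:=\sgn(S_t)\one_{\{g_t<g'_t\}}-\sgn(S'_t)\one_{\{g'_t<g_t\}} .
\]
This sign is constant on each period $p=[\rho,d)$, and $\eps_\rho D_\rho=|D_\rho|$. The
\emph{overshoot} of $p$ is $O_p:=(\eps_\rho D_d)^-$. It is nonzero only when the leading
excursion ends inside an excursion of the other solution that has the same sign.

\begin{prop}\label{prop:identity}
For every bounded stopping time $T$,
\begin{equation}\label{eq:identity}
 \E|D_T|=2\,\E\Big[\sum_{p\subset[0,T)}O_p+(\eps_TD_T)^-\Big].
\end{equation}
\end{prop}

Under (B) the right-hand side vanishes. Under (A) we bound it in terms of the increasing process
\[
 \Lambda_t:=L_t+L'_t+\sum_{e\subset[0,t]}|j(u(e))|,
\]
where the sum runs over the excursions of both solutions. By (E1) and (A), $\Lambda$ is finite.
Its jumps are at most $2r$.

\begin{prop}\label{prop:gronwall}
Under {\rm(A)}, every bounded stopping time $T$ satisfies
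\begin{equation}\label{eq:gronwall}
 \E|D_T|\le16KI\;\E\Big[\int_{[0,T]}|D_t|\,d\Lambda_t+2r|D_T|\Big].
\end{equation}
\end{prop}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of Results in Section \ref{sec:main}}

\pf{Proposition \ref{prop:classes}}
We treat one side at a time and drop the sign. Only a neighbourhood of $0$ matters.

\step{1} Square integrability gives (A) directly. The moment condition gives $N(y)=O(y^{-p})$.

\step{2} Let $\nu$ have a nonincreasing density $f$ on $(0,a]$. For $y<a$,
\[
 \big(N(y)-N(a)\big)^2=2\int_y^af(x)\int_y^xf(w)\,dw\,dx\le2f(y)\int_0^axf(x)\,dx .
\]
Hence $N^2\le2N(a)^2+\lambda f$ on $(0,a)$ for some $\lambda$, and (A) holds.

\step{3} If $\alpha<1/2$, then $N$ is square integrable at $0$. Otherwise Karamata's theorem
\cite[Section 1.5]{BGT} gives $yf(y)/N(y)\to\alpha$ as $y\downarrow0$. If $N$ is integrable at
$0$, then $yN(y)\to0$ by monotonicity, so $N^2/f\to0$. This proves (A) in the case of bounded
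variation. In the other case, \eqref{eq:B2} shows that neither tail is integrable, so
$\alpha\in[1,2)$. Karamata's theorem then also gives $yN(y)/\int_y^1N\,dx\to\alpha-1$, and
\begin{equation}\label{eq:ratio}
 \limsup_{y\downarrow0}\frac{N(y)^2}{f(y)\int_y^1N(x)\,dx}\le\frac{\alpha-1}\alpha<1 .
\end{equation}
This yields \eqref{eq:B1}. Potter's bounds yield \eqref{eq:B3} for any $\beta\in(\alpha,2)$.

\step{4} The tails of $\nu_0$ are $o(y^{-\alpha})$. Thus $N(y)\sim(c/\alpha)y^{-\alpha}$, while
$f(y)\ge cy^{-1-\alpha}$. For $\alpha<1$ we get $N^2/f\to0$, hence (A). For $\alpha\ge1$ we get
\eqref{eq:B2}, \eqref{eq:B3} and \eqref{eq:ratio}, hence (B). \qed

\subsection{Proofs of Results in Section \ref{sec:equation}}

\pf{Lemma \ref{lem:kappa}}
We work on the positive side and drop the sign on $N$, $f$ and $\mu$.

\step{1} {\it Construction of $\mu$.}
On $\{y\in(0,r):N(y)>0\}$ put $\phi:=1/N$ and $\Phi(y):=\lambda_++\int_y^rN\,dx$. Then $\phi$ is
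nondecreasing and $\phi'=f/N^2$ a.e. If $f(y)>0$, then $N(x)<N(y)$ exactly when $x>y$, so that
$\Phi(y)=\kappa(\phi(y))$. Let $\mu$ be the image of $(1-\Phi\phi')^+dy$ under $\phi$. Since
$1\le(1-\Phi\phi')^++\kappa(\phi)\phi'$ a.e., Lemma \ref{lem:change} gives
\[
 j(v)-j(u)=\int_0^r\one_{\{u<\phi(y)\le v\}}\,dy\le\mu((u,v])+h(v)-h(u).
\]
As $z=h-j$, this is \eqref{eq:mu}. Moreover
\[
 \int v^{-2}\mu(dv)=\int_0^r(N^2-f\Phi)^+dy .
\]
Under (A) we have $\Phi\ge\lambda$, which gives the bound by $I$. The bounds on $\kappa$ follow
from $\int_0^rN\,dy\le\lambda_0$ and $|m_r|\le|m_1|+\lambda_0$. Under (B) we have
$\Phi(y)\ge C_0+\int_y^1N\,dx$, so $\mu=0$ by \eqref{eq:B1}.

\step{2} {\it Proof of \eqref{eq:K}.}
Here $C$ may change from line to line. Let $u$ be so small that $x:=j(u)\le r/2$. Note that
$x>0$, that $N\ge1/u$ on $(0,x)$, and that $N<1/u$ on $(x,\infty)$. By \eqref{eq:B3},
\[
 u\kappa(u)\ge uxN(2x)\ge C^{-1}uxN(x/2)\ge C^{-1}x .
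\]
Hence $h(u)=x+u\kappa(u)\le Cu\kappa(u)$. Next apply Minkowski's integral inequality to
\eqref{eq:kappa}, and use \eqref{eq:B3} together with $N(x)\le1/u$:
\[
 \Big(\int_0^u\kappa^2\,dv\Big)^{1/2}\le\sqrt u\,\kappa(u)+\int_0^x\sqrt{N(y)}\,dy
 \le\sqrt u\,\kappa(u)+\frac{Cx}{\sqrt u}\le\frac{Ch(u)}{\sqrt u}.
\]
The same bounds hold on the negative side, and $h(u)$ is comparable to $|h(-u)|$ by
\eqref{eq:B2} and \eqref{eq:h}. For small $u$ and either sign we conclude that
\[
 \int_{-u}^u\kappa^2\,dv\le Ch(\pm2u)^2/u\le Cu\,\kappa(\pm2u)^2 .
\]
The inequality extends to all $u\le1$, since $\kappa\ge1$ and $\kappa$ is bounded away from the
origin. \qed

\pf{Lemma \ref{lem:formula}}
As $0<1/\kappa\le1$, the process $S$ is a square integrable martingale with a strictly
increasing bracket. Let $\ell^y$ denote its local times. Since $\kappa(U)\le\kappa(S)$,
\begin{equation}\label{eq:time}
 t_2-t_1=\int_{t_1}^{t_2}\kappa(U_s)^2\,d\langle S\rangle_s
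 \le\int_\R\kappa(y)^2(\ell^y_{t_2}-\ell^y_{t_1})\,dy,\qquad t_1\le t_2 .
\end{equation}
On $\{\langle S\rangle_\infty<\infty\}$ the function $\ell^y_\infty$ is bounded with compact
support, which contradicts \eqref{eq:time} as $t_2\to\infty$. So $\langle S\rangle_\infty=\infty$.

Apply (E2) to $B=\int\kappa(U)\,dS$. On $(g,d)$ the process $B_t-h(U_t)+\kappa(U_t)(U_t-S_t)$ is
constant. Its limit as $t\downarrow g$ is $B_g$, because
$\kappa(U_t)|U_t-S_t|\le|h(U_t)|\to0$. This proves \eqref{eq:formula}, and the remaining claims
are read off from it. \qed

\pf{Proposition \ref{prop:weak}}
Let $W$ be a Brownian motion, with associated processes $U^W$ and $L^W$, and let $\tau^W$ be the
right-continuous inverse of $L^W$. Put
\[
 M_t:=\int_0^t\kappa(U^W_s)\,dW_s,\qquad A_t:=\int_0^t\kappa(U^W_s)^2\,ds .
\]
We have $t\le A_t\le\int_0^t\kappa(W_s)^2ds<\infty$. In the filtration time-changed by $A^{-1}$,
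the process $B:=M\circ A^{-1}$ is a Brownian motion and $S:=W\circ A^{-1}$ solves
\eqref{eq:SDE}. Also $\tau_s=A(\tau^W_s)$. The pair $(S_{\tau_s+\cdot},\Delta_{\tau_s}B)$ is
built from $W(\tau^W_s+\cdot)$ in the same way as $(S,B)$ is built from $W$. So (1) follows from
the strong Markov property.

For (2) we compute $B_{\tau_s}=M(\tau^W_s)$. By Tanaka's formula, the integrals of
$\one_{\{W>0\}}$ and $\one_{\{W<0\}}$ against $W$ up to $\tau^W_s$ equal $-s$ and $s$. The
constants $\lambda_\pm$ in \eqref{eq:kappa} therefore contribute $(\lambda_--\lambda_+)s=m_rs$.
For $\eta\in(0,r)$ put
\[
 \kappa_\eta(u):=\one_{\{u>0\}}\int_\eta^rN_+(y)\one_{\{N_+(y)<1/u\}}\,dy .
\]
For small $u>0$ this equals the constant $n_\eta:=\int_\eta^rN_+\,dy=\int(c_r(y)-\eta)^+\nu(dy)$.
So $\kappa_\eta(U^W)-n_\eta\one_{\{W>0\}}$ vanishes outside finitely many excursions in
$[0,\tau^W_s]$. By (E2), its integral over an excursion with extreme $u>0$ is
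$\int_0^u\kappa_\eta\,dv-u\kappa_\eta(u)=(j(u)-\eta)^+$. Hence
\[
 \int_0^{\tau^W_s}\kappa_\eta(U^W_t)\,dW_t=\sum_{e\subset[0,\tau^W_s]}(j(u(e))-\eta)^+-s\,n_\eta .
\]
Let $\eta\downarrow0$. By dominated convergence for stochastic integrals, the left side tends in
probability to the contribution of $(\kappa-\lambda_+)\one_{(0,\infty)}$. By (E1), the right side
tends in $L^2$ to the compensated sum of the positive $j(u(e))$. The negative side is handled in
the same way. Thus $B_{\tau_s}$ is $m_rs$ plus the compensated sum of the
$c_r(j_\infty(u(e)))$. The nonzero values $j_\infty(u(e))$, indexed by local time, form a Poisson
process of intensity $ds\,\nu(dy)$. So \eqref{eq:Xtilde} is the L\'evy--It\^o decomposition of
$X$ with truncation function $c_r$. \qed

\medskip
Theorem \ref{thm:unique} is proved in Subsection \ref{sub:final}.

\subsection{Proofs of Results in Section \ref{sec:two}}

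\pf{Lemma \ref{lem:compare}}
\step{1} By Lemma \ref{lem:formula}, the path $\Delta_gB$ determines the sign of the excursion,
then $U$, and then $S$ up to its next zero.

\step{2} Formula \eqref{eq:formula} at time $g'$ gives $b>j(U_{g'})\ge0$. Comparing the maxima
of $B$, we find
\begin{equation}\label{eq:max}
 h(v)=h(U_{g'})\vee\big(b+h(v')\big).
\end{equation}
In particular $v>v'$, so $\kappa(v)\le\kappa(v')$. Subtracting the two instances of
\eqref{eq:formula} at time $t$ gives
\[
 0<\kappa(v')(S'_t-S_t)\le\kappa(v')S'_t-\kappa(v)S_t=j(v)-j(v')-b\le r .
\]
If $v=U_{g'}$, then $j(v)-b<0$, which is impossible. So \eqref{eq:max} reads $b=h(v)-h(v')$.
This gives $v\le v'+b$, since $\kappa\ge1$, and it gives $j(v)-j(v')-b=z(v')-z(v)$. Now apply
\eqref{eq:mu}. \qed

\pf{Lemma \ref{lem:exposed}}
\step{1} {\it We choose $\delta$ so that, for every stopping time $\rho$,}
\begin{equation}\label{eq:gain}
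 \Prob\big(L'_{\hat\rho}-L'_\rho\ge\delta|S_\rho|\ \big|\ \F_\rho\big)\ge\tfrac12
 \quad\text{on }\{\rho\text{ is finite and exposed}\}.
\end{equation}
All probabilities in this step are conditional on $\F_\rho$. Put $u:=|S_\rho|$ and
$Q:=\int_{-u}^u\kappa^2\,dv$. There is a constant $c>0$, which does not depend on $\delta$, such
that $\kappa(U)^2\ge cQ/u$ on $[\rho,\hat\rho]$. Under (A) this holds because $1\le\kappa\le K$.
Under (B) it follows from \eqref{eq:K}, because $|U_\rho|=u$ and hence $|U|\le2u$ on
$[\rho,\hat\rho]$. With $t_0:=cuQ/16$, Chebyshev's inequality gives
\[
 \Prob(\hat\rho\le\rho+t_0)\le\frac4{u^2}\,\E\big(S_{\hat\rho\wedge(\rho+t_0)}-S_\rho\big)^2
 \le\frac4{u^2}\cdot\frac{t_0u}{cQ}=\frac14 .
\]
Let $v:=\sqrt\delta\,u$, and let $\zeta$ be the first time after $\rho$ at which $|S'|=v$. The
expected local time of $S'$ at any level during $[\rho,\zeta]$ is at most $v$. So \eqref{eq:time}
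gives $\E(\zeta-\rho)\le vQ$, and
\[
 \Prob(\zeta>\rho+t_0)\le16\sqrt\delta/c .
\]
Finally, stop the martingale $|S'|-2L'$ at $\zeta$ or when $L'-L'_\rho$ reaches $\delta u$,
whichever comes first. As $|S'_\rho|\le\delta u$, this gives
\[
 \Prob(L'_\zeta-L'_\rho<\delta u)\le3\delta u/v=3\sqrt\delta .
\]
Thus \eqref{eq:gain} holds once $(16/c+3)\sqrt\delta\le1/4$.

\step{2} Consider the indices $i$ for which $L'_{\rho_i}\le a$ and the event in \eqref{eq:gain}
occurs. For each of them, $L'\wedge(a+1)$ increases by at least $\delta|S_{\rho_i}|$ on
$[\rho_i,\hat\rho_i)$. By the overlap assumption these amounts add up to at most $2(a+1)$. Take
expectations and use \eqref{eq:gain}. \qed

\pf{Proposition \ref{prop:branch}}
Call an excursion $(g,d)$ of $S$ \emph{bad} if the zeros of $S'$ accumulate at $g$ from the
right. If $S'_g=0$ and the excursion is not bad, then $S'$ also starts an excursion at $g$, and
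Lemma \ref{lem:compare} (1) applies. So it suffices to show that there are no bad excursions.

\step{1} {\it Every excursion of $S$ has an initial part with no exposed times.}
For $k\ge0$ and $n\ge1$, consider the $n$-th excursion in which $|S|$ reaches $2^{-k-1}$. Let
$\rho_{k,n}$ be its first exposed time with $2^{-k-1}\le|U|<2^{-k}$, and put $\rho_{k,n}=\infty$
if there is none. These are stopping times. The interval $[\rho_{k,n},\hat\rho_{k,n})$ lies in
the same excursion, and on it $2^{-k-1}\le|U|<2^{-k+1}$. So Lemma \ref{lem:exposed} applies.

Given $\F_{\rho_{k,n}}$, the probability that $|S|$ goes on to reach a level $w>0$ before $0$ is
at most $|S_{\rho_{k,n}}|/w$. The expected number of pairs $(k,n)$ for which this happens and
$L'_{\rho_{k,n}}\le a$ is therefore finite. Let $a$ and $w$ range over the positive rationals. It
follows that almost surely each excursion contains only finitely many of the $\rho_{k,n}$. This
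proves the claim.

Under (A), every zero of $S'$ at which $0<|S|\le1$ is exposed, so the proof is complete.

\step{2} {\it Assume {\rm(B)}.}
We treat positive excursions. Take a bad one and a time $t$ in it with $S_t=U_t$. Then $g'_t>g$
and $B_t=\max_{[g,t]}B$, so $S'_t\ge0$ by Lemma \ref{lem:formula}. If $t$ is close enough to $g$,
it is not exposed, and hence $D_t\le(1-\delta)S_t$. At the zeros of $S'$ we have $D=S$. Times of
both kinds accumulate at $g$. So $D/S$ passes from $[0,1-\delta]$ to the value $1$ infinitely
often near $g$.

Fix $0<u<w$. Let $\zeta_0$ be the time at which the $n$-th excursion of $S$ that reaches $u$
first does so, and let $\theta$ be the next exit time of $S$ from $(0,w)$. We argue conditionally
on $\F_{\zeta_0}$, on the event $\{g_{\zeta_0}<g'_{\zeta_0}\}$. By Lemma \ref{lem:compare} (2),
$D\ge0$ on $[\zeta_0,\theta]$, so $D$ is a supermartingale there. Define
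\[
 \gamma_k:=\inf\{t\ge\zeta_{k-1}:D_t\le(1-\delta)S_t\},\qquad
 \zeta_k:=\inf\{t\ge\gamma_k:S'_t=0\}.
\]
Optional stopping, applied to $D$ and then to $S$, gives
\begin{align*}
 \E[S_{\zeta_k};\zeta_k<\theta]&=\E[D_{\zeta_k};\zeta_k<\theta]
 \le\E[D_{\gamma_k};\gamma_k<\theta]\\
 &\le(1-\delta)\E[S_{\gamma_k};\gamma_k<\theta]
 \le(1-\delta)\E[S_{\zeta_{k-1}};\zeta_{k-1}<\theta].
\end{align*}
Consequently $\Prob(\zeta_k<\theta,\ S_\theta=w)\le(1-\delta)^ku/w$.

By (E1), on average $a/u$ positive excursions reach $u$ while $L\le a$. So the expected number of
bad excursions with $L_g\le a$ that reach $w$, and make $k$ passages between first reaching $u$
and first reaching $w$, is at most $a(1-\delta)^k/w$. Every bad excursion that reaches $w$ makes
these passages once $u$ is small enough. Let $u\downarrow0$, using Fatou's lemma, and then let
$k\to\infty$. As $a$ and $w$ are arbitrary, there are no bad excursions. \qed

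\pf{Proposition \ref{prop:identity}}
\step{1} {\it The left endpoints of the periods are exactly those right endpoints at which
$D\ne0$.}
Let $[\rho,d)$ be a period inside the excursion $(g,d)$ of $S$. Since $S'_g\ne0$, the time $\rho$
is the end of an excursion $(g^\circ,\rho)$ of $S'$ that contains $g$. That excursion contains a
zero of $S$, so it has a period, which ends at $\rho$. Also $D_\rho=S_\rho\ne0$.

Conversely, suppose that $D_d\ne0$. The excursion of $S'$ that contains $d$ starts in
$[\rho,d)$. So $d$ is the first zero of $S$ in it, and a period starts at $d$.

\step{2} {\it Under {\rm(B)}, $S_\rho=U_\rho$ at the start of a period led by $S$.}
Say that $S$ is positive on $(g,d)$. If $S'$ were positive on $(g^\circ,\rho)$, then Lemma
\ref{lem:compare} (2), with the solutions exchanged, would give $S_\rho\le S'_\rho=0$. So $S'$ is
negative there. On $[g,\rho]$ we have $B\ge B_g$. Hence the minimum of $B$ since $g^\circ$ does
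not change, and $U'$ is constant on $[g,\rho)$. Formula \eqref{eq:formula} for $S'$ now shows that
$B_t-B_\rho=\kappa(U'_t)S'_t\le0$ on $[g,\rho)$. Thus $B_\rho=\max_{[g,\rho]}B$, which means that
$S_\rho=U_\rho$.

\step{3} {\it Summability.}
Each left endpoint of a period is the first zero of $S$ or $S'$ after some rational time, and
whether such a zero starts a period is known when it occurs. So we can list the periods without
repetition as $[\rho_i,d_i)$, where $\rho_i$ and $d_i$ are stopping times, both infinite when the
index is unused.

Consider the periods led by $S$ with $|S_{\rho_i}|\le1$. Their left endpoints are exposed, by
step 2. The intervals $[\rho_i,\hat\rho_i)$ lie inside the periods and so are disjoint. Lemma
\ref{lem:exposed} therefore applies to them. A bounded time interval contains only finitely many
left endpoints with $|S_{\rho_i}|>1$, because they lie in distinct excursions. The same holds for
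$S'$. Hence
\begin{equation}\label{eq:summable}
 \sum_{\rho_i\le T}|D_{\rho_i}|=\sum_{d_i\le T}|D_{d_i}|<\infty\quad\text{a.s.},
\end{equation}
where the equality is step 1.

\step{4} {\it Telescoping.}
We have $\eps=\sum_i\eps_{\rho_i}\one_{[\rho_i,d_i)}$. By dominated convergence for stochastic
integrals,
\[
 \int_0^T\eps_t\,dD_t=\sum_{\rho_i\le T}\big(\eps_{\rho_i}D_{d_i\wedge T}-|D_{\rho_i}|\big)
 \quad\text{in }L^2 .
\]
By \eqref{eq:summable} the series also converges absolutely, and its two parts may be summed
separately. For a completed period $p=[\rho_i,d_i)$ we have $\eps_{\rho_i}D_{d_i}=|D_{d_i}|-2O_p$.
The two sums in \eqref{eq:summable} cancel, and we are left with
\[
 \int_0^T\eps_t\,dD_t=\eps_TD_T-2\sum_{p\subset[0,T)}O_p .
\]
The left side has mean zero. Since $D_T=0$ whenever $\eps_T=0$, we have
$|D_T|=\eps_TD_T+2(\eps_TD_T)^-$. This gives \eqref{eq:identity}. \qed

\pf{Proposition \ref{prop:gronwall}}
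If a period $p=[\rho,d)$ led by $S$ has $O_p>0$, then $d$ is the first zero of $S$ in an
excursion $e$ of $S'$. In that case put $O(e):=O_p=|S'_d|$. Put $O(e):=0$ for all other excursions
of $S'$, and define $O(e)$ for the excursions of $S$ in the same way.

\step{1} {\it We show that}
\begin{equation}\label{eq:step1}
 \E|D_T|\le2\,\E\sum_{e\text{ starts before }T}O(e),
\end{equation}
{\it where the sum runs over the excursions of both solutions.}
The overshoots of the completed periods in \eqref{eq:identity} appear in this sum. Suppose that
$(\eps_TD_T)^->0$, say with $g_T<g'_T$ and $S'_T>S_T>0$. Let $e$ be the excursion of $S'$ that
contains $T$. No completed period has been assigned to $e$. Let $\zeta$ be the first zero of
$SS'$ after $T$. On $[T,\zeta]$ the process $(S'-S)^+$ is a submartingale, bounded by $r$ in view
of \eqref{eq:compare}, and its value at $\zeta$ is $O(e)$. So
$(\eps_TD_T)^-\le\E[O(e)\mid\F_T]$, and \eqref{eq:step1} follows.

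\step{2} {\it Put $b_t:=|B_t-B_{g_t}|$ and $b'_t:=|B_t-B_{g'_t}|$. We show that}
\begin{equation}\label{eq:step2}
 \E|D_T|\le16I\;\E\int_0^T\big(b_t\,dL'_t+b'_t\,dL_t\big).
\end{equation}
For $u>0$ and $b\ge0$ set $\Psi(\pm u,b):=\mu_\pm\big((u,\,u+(b\wedge u)]\big)$. By Fubini's
theorem and Lemma \ref{lem:kappa},
\begin{equation}\label{eq:Psi}
 \int_\R\Psi(u,b)\,\frac{du}{u^2}
 =\sum_\pm\int\mu_\pm(dv)\int_{(v-b)\vee(v/2)}^v\frac{du}{u^2}\le4Ib .
\end{equation}
Let $e=(g',d')$ be a positive excursion of $S'$ with $O(e)=S'_d>0$. Apply Lemma
\ref{lem:compare} (2) at $t=d$, and recall that $\kappa(v)\ge\kappa(v')/2$. From $z(v)<z(v')$ we
get $v<2v'$. From $z(v')-z(v)\le v'(\kappa(v')-\kappa(v))$ we get $S'_d\le v'/2$. Thus
\[
 O(e)\le\Psi(v',b_{g'}),\qquad S'_d\le v'/2 .
\]
The time $d$ is one of the stopping times $d_i$. Given $\F_d$, the martingale $S'$ reaches $0$
before $v'$ with probability at least $1/2$, and then $u(e)=v'$. The event $\{g'<T\}$ is known at
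time $d$. Negative excursions are treated in the same way. Summing over the excursions of $S'$,
we obtain
\[
 \E\sum_{g'<T}O(e)\le2\,\E\sum_{g'\le T}\Psi\big(u(e),b_{g'-}\big)
 \le8I\;\E\int_0^Tb_t\,dL'_t .
\]
The first inequality uses that $b$ is continuous at $g'$ when $O(e)>0$. The second uses (E1),
\eqref{eq:Psi} and the continuity of $L'$. Adding the bound for $S$ and using \eqref{eq:step1}
gives \eqref{eq:step2}.

\step{3} {\it We bound $b$ in terms of $D$.}
By \eqref{eq:formula}, $b_t\le K|S_t|+|j(U_t)|$, where $j(0):=0$. On the support of $dL'$ we have
$|S|=|D|$. It remains to treat $|j(U)|$.

Fix $y\in(0,r)$. The set $\{t:U_t\ge1/N_+(y)\}$ is a union of intervals $[\gamma_n,\theta_n)$
bounded by stopping times, where $\theta_n$ is the end of a positive excursion of $S$. The process
$(S')^--L'$ is a martingale, and $(S')^-\le|D|$ wherever $S\ge0$. Hence
\[
 \E\int_0^T\one_{\{U_t\ge1/N_+(y)\}}\,dL'_t
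 \le\E\sum_{\gamma_n\le T}(S'_{\theta_n\wedge T})^-
 \le\E\sum_{\gamma_n\le T}|D_{\theta_n\wedge T}| .
\]
Integrate over $y$, noting that $j(U_t)^+=\int_0^r\one_{\{U_t\ge1/N_+(y)\}}\,dy$, and add the
corresponding bound for negative excursions. The result is
\[
 \E\int_0^T|j(U_t)|\,dL'_t\le\E\Big[\sum_{e=(g,d)\subset[0,T]}|j(u(e))|\,|D_d|+r|D_T|\Big],
\]
where $e$ runs over the excursions of $S$. Inserting this bound and its counterpart for $b'$ in
\eqref{eq:step2} gives \eqref{eq:gronwall}, because $K\ge1$. \qed

\subsection{Proofs of Theorems \ref{thm:unique} and \ref{thm:main}}\label{sub:final}

\pf{Theorem \ref{thm:unique}}
Under (B), Lemma \ref{lem:compare} (2) shows that $\eps_\rho D\ge0$ on the closure of every
period $[\rho,d)$. So the right side of \eqref{eq:identity} is zero, and $D\equiv0$.

Under (A), fix $t$ and put
\[
 T_a:=t\wedge\inf\{s:\Lambda_s>a\},\qquad F(a):=\E|D_{T_a}|\le2\sqrt t .
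\]
We have $\Lambda_{T_a-}\le a$, and the jump of $\Lambda$ at $T_a$ is at most $2r$. A change of
variables gives
\[
 \int_{[0,T_a]}|D_s|\,d\Lambda_s\le\int_0^a|D_{T_x}|\,dx+2r|D_{T_a}| .
\]
So \eqref{eq:gronwall} yields $F(a)\le16KI\int_0^aF(x)\,dx+64KIr\,F(a)$. Our choice of $r$ makes
$64KIr\le1/2$. Gronwall's lemma gives $F\equiv0$. Since $T_a=t$ for large $a$, we get $D_t=0$
almost surely. \qed

\pf{Theorem \ref{thm:main}}
Let $(S,B)$ be the solution in Proposition \ref{prop:weak}. Take two copies of $S$ that are
conditionally independent given $B$. By the construction of Yamada and Watanabe (\cite{YW}; see
\cite[Section 5.3.D]{KS}), $B$ is a Brownian motion in the filtration generated by all three
processes, and both copies solve \eqref{eq:SDE} there. They coincide by Theorem
\ref{thm:unique}. The conditional law of $S$ given $B$ is therefore a point mass, that is,
$S=G(B)$ for a measurable map $G$. Since $\Delta_tB$ is independent of $\F_t$, the process $S$ is
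adapted to the augmented natural filtration of $B$. Proposition \ref{prop:weak} (1) now gives
\begin{equation}\label{eq:flow}
 S_{\tau_s+\cdot}=G(\Delta_{\tau_s}B)\quad\text{a.s. for each }s\ge0 .
\end{equation}
If $\nu$ is carried by $[-r,r]$, then $\widetilde X=B_\tau$ and $\tau$ satisfies
\eqref{eq:goal}. Otherwise apply Lemma \ref{lem:large}. \qed

\appendix
\section{Appendix: Technical Lemmata}

\begin{lemm}\label{lem:change}
Let $\phi$ be a nondecreasing real function on an interval, and let $H\ge0$ be Borel. Then
$\int H(\phi(y))\phi'(y)\,dy\le\int_\R H(v)\,dv$.
\end{lemm}

\noindent{\bf Proof:}
The preimage of a bounded interval $V$ is an interval. On each compact subinterval $[a,b]$ of it,
$\int_a^b\phi'\,dy\le\phi(b)-\phi(a)\le\Leb(V)$. So the image of $\phi'(y)\,dy$ under $\phi$ is at
most Lebesgue measure on intervals, and hence on all Borel sets. \qed

\begin{lemm}\label{lem:large}
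Suppose that the solution in Proposition \ref{prop:weak} is of the form $S=G(B)$, is adapted to
the augmented natural filtration of $B$, and satisfies \eqref{eq:flow}. If
$\nu(\{|y|>r\})>0$, then $X$ is naturally embeddable.
\end{lemm}

\noindent{\bf Proof:}
Let $e$ be the first excursion of $S$ with $|j_\infty(u(e))|>r$, and let $\xi$ be the value of $L$
on $e$. The variable $\xi$ is exponential, and $e$ ends at the stopping time $\tau_\xi$. Put
\[
 \theta:=\inf\big\{t\ge\tau_\xi:B_t-B_{\tau_\xi}=(j_\infty-j)(u(e))\big\},
\]
which is finite almost surely. Define a continuous adapted process $\bar L=\bar L(B)$ recursively
by
\[
 \bar L_t:=L_{t\wedge\tau_\xi}\quad(t\le\theta),\qquad
 \bar L_{\theta+t}:=\xi+\bar L_t(\Delta_\theta B)\quad(t\ge0).
\]
The successive pairs $(\xi_n,\theta_n)$ in this recursion are positive, independent and
identically distributed. So $\bar L$ is defined for all times and tends to infinity. Its
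right-continuous inverse $\bar\tau$ consists of finite stopping times of the natural filtration,
and
\begin{equation}\label{eq:restart}
 \bar\tau_s=\tau_s\quad(s<\xi),\qquad
 \bar\tau_{\xi+s}=\theta+\bar\tau_s(\Delta_\theta B)\quad(s\ge0).
\end{equation}
The process $B_{\bar\tau}$ agrees with $\widetilde X$ of \eqref{eq:Xtilde} on $[0,\xi]$, and then
starts afresh, independently of the past. Since $\xi$ is the time of the first jump of
$\widetilde X$ that exceeds $r$ in absolute value, the strong Markov property of $X$ shows that
$B_{\bar\tau}$ has the law of $X$.

It remains to check that $\Delta_s\bar\tau=\bar\tau(\Delta_{\bar\tau_s}B)$. On $\{s<\xi\}$,
replace $B$ by $\Delta_{\tau_s}B$. By \eqref{eq:flow} this turns $(\tau,\xi,\theta)$ into
$(\Delta_s\tau,\,\xi-s,\,\theta-\tau_s)$, and it leaves the Brownian path after $\theta$
unchanged. So the identity follows from \eqref{eq:restart}. On the event
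$\{\xi_1+\dots+\xi_n\le s<\xi_1+\dots+\xi_{n+1}\}$, apply the case just proved to the Brownian
motion after the $n$-th restart, at the time $s-\xi_1-\dots-\xi_n$. This is allowed because that
time is independent of that Brownian motion. Thus $\bar\tau$ satisfies \eqref{eq:goal}. \qed

\begin{thebibliography}{99}

\bibitem{AY} J.~Az\'ema and M.~Yor, {\it Une solution simple au probl\`eme de Skorokhod}, in
S\'eminaire de Probabilit\'es XIII, Lecture Notes in Math. 721, Springer, 1979, pp.~90--115.

\bibitem{BBKM} M.~Barlow, K.~Burdzy, H.~Kaspi and A.~Mandelbaum, {\it Coalescence of skew
Brownian motions}, in S\'eminaire de Probabilit\'es XXXV, Lecture Notes in Math. 1755, Springer,
2001, pp.~202--205.

\bibitem{BBC} R.~F. Bass, K.~Burdzy and Z.-Q. Chen, {\it Pathwise uniqueness for a degenerate
stochastic differential equation}, Ann. Probab., 35 (2007), pp.~2385--2418.

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, {\it Regular Variation}, Cambridge
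University Press, 1987.

\bibitem{BK} K.~Burdzy and H.~Kaspi, {\it Lenses in skew Brownian flow}, Ann. Probab., 32 (2004),
pp.~3085--3115.

\bibitem{CEO} L.~Carraro, N.~El Karoui and J.~Ob\l\'oj, {\it On Az\'ema--Yor processes, their
optimal properties and the Bachelier-drawdown equation}, Ann. Probab., 40 (2012), pp.~372--400.

\bibitem{HS} J.~M. Harrison and L.~A. Shepp, {\it On skew Brownian motion}, Ann. Probab., 9
(1981), pp.~309--313.

\bibitem{KS} I.~Karatzas and S.~E. Shreve, {\it Brownian Motion and Stochastic Calculus}, 2nd
ed., Springer, 1991.

\bibitem{LeGall} J.-F. Le Gall, {\it Applications du temps local aux \'equations
diff\'erentielles stochastiques unidimensionnelles}, in S\'eminaire de Probabilit\'es XVII,
Lecture Notes in Math. 986, Springer, 1983, pp.~15--31.

\bibitem{Monroe72} I.~Monroe, {\it On embedding right continuous martingales in Brownian motion},
Ann. Math. Statist., 43 (1972), pp.~1293--1311.

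\bibitem{Monroe78} I.~Monroe, {\it Processes that can be embedded in Brownian motion}, Ann.
Probab., 6 (1978), pp.~42--56.

\bibitem{Nakao} S.~Nakao, {\it On the pathwise uniqueness of solutions of one-dimensional
stochastic differential equations}, Osaka J. Math., 9 (1972), pp.~513--518.

\bibitem{Obloj} J.~Ob\l\'oj, {\it The Skorokhod embedding problem and its offspring}, Probab.
Surv., 1 (2004), pp.~321--390.

\bibitem{RY} D.~Revuz and M.~Yor, {\it Continuous Martingales and Brownian Motion}, 3rd ed.,
Springer, 1999.

\bibitem{VW} M.~Vidmar and J.~Warren, {\it Can L\'evy processes be embedded into Brownian motion
without extra randomness?}, arXiv:2612.33180, 2026.

\bibitem{YW} T.~Yamada and S.~Watanabe, {\it On the uniqueness of solutions of stochastic
differential equations}, J. Math. Kyoto Univ., 11 (1971), pp.~155--167.

\end{thebibliography}

\end{document}
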